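\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathbf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Symm}}

\begin{document}

\title{All Higher Spin Currents and Symmetries\\
of Free Conformal Fields in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local conservation laws and generalized symmetries are classified for every
free conformal field in $d\ge3$ dimensions, unitary or not. It is proved that
the charges nonlinear in the fields, as well as the symmetry operators, split
into finite-dimensional representations of $o(d,2)$ whose Young diagrams are
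read off from the translation invariant ones. For an irreducible field, all
symmetry operators are generated by the conformal algebra. Complete lists are
given for any two singletons of arbitrary spins and for any two scalars or
spinors obeying equations of arbitrary orders. This proves the conjecture of
Konstein, Vasiliev and Zaikin on improvements and that of Bekaert and Grigoriev
on the symmetries of irreducible singletons.
\end{abstract}

\section{Introduction}

Free massless fields have infinitely many conserved currents. For scalars and
spinors in any dimension, Konstein, Vasiliev and Zaikin \cite{KVZ} wrote out
the family
\begin{equation}\label{KVZ}
J^a(\zeta)=T^{ab_1\ldots b_{s-1}}\,\zeta_{b_1\ldots b_{s-1}}(x)
\end{equation}
and its fermionic analogue. Here $T$ is a symmetric traceless primary current
and $\zeta$ is a conformal Killing tensor. They found that the parameters fill
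two-row rectangular Young diagrams of $o(d,2)$, and conjectured that currents
containing derivatives of $T$ carry no further charges.

Completeness has been established for particular equations. The symmetry
operators are known for the wave operator \cite{East}, for its powers
\cite{powers}, and for the Dirac operator in even dimensions \cite{Michel}.
In $d=4$ the currents and symmetries of a massless field of any spin are
classified in \cite{AP}. Further currents were constructed in \cite{currents},
and products of two singletons were decomposed in \cite{FF,Dolan}. For
singletons of higher spin in $d>4$, Bekaert and Grigoriev \cite{BG} proposed
the full symmetry algebra, noting that their argument for completeness is not a
proof. For spinors with higher order equations, the expected spectrum has been
inferred from characters \cite{BBB}, and two such counts disagree \cite{BBJ}.

Our purpose is to settle the question for all free conformal fields at once.
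Let $d\ge3$, and let $\g=o(d+2,\C)$ be generated by $P_a,L_{ab},D,K_a$, with
$[D,P_a]=P_a$. Irreducible representations are denoted by their highest weights,
i.e., by row lengths, which are half-integers for tensor-spinors. We write
$[w,\lambda]$ for $\g$, $\lambda=[n,\mu]$ for the Lorentz algebra, and
$\mu=[\mu_1,\ldots]$ for the helicity algebra $o(d-2)$. Trailing zeros are
omitted. For $d=3$ we set $\mu_1=0$, and $\mu$ only records whether $n$ is an
integer. Put
\[
S=\C[P_a],\qquad q=P^aP_a,\qquad X=\{q=0\}\subset\C^d,\qquad
X^\circ=X\setminus\{0\}.
\]

As in the unfolded approach \cite{STV}, a linear system is encoded in the space
$M$ spanned by the fields and their derivatives at a point, modulo the field
equations. By a {\em free conformal field} we mean a nonzero $\g$-module $M$
that is finitely generated over $S$, is graded by real eigenvalues of $D$
(dimensions), and satisfies
\begin{equation}\label{def}
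q^kM=0\ \text{ for some }k,\qquad \{m\in M:\ P_am=0\text{ for all }a\}=0 .
\end{equation}
Thus the equations imply some power of the wave equation and force no
combination of the fields to be constant. Neither unitarity nor an action is
assumed. Every conformally invariant square system with nonzero determinant is
included, since the determinant must be a power of $q$. Gauge theories enter
through their field strengths, so only gauge invariant currents are considered.

We work in a convex open region of Minkowski space. A local $p$-form depends
smoothly on $x$ and on finitely many elements of $M$. It is polynomial in
anticommuting fields, and complex fields come with their conjugates. Conservation
laws are closed forms of degree $p<d$ modulo exact ones (improvements); ordinary
currents have $p=d-1$. Currents linear in the fields correspond to solutions of
the adjoint equations, and we add nothing to the linear case.

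The classification reduces to a single rule, which is easiest to see for scalars.

\section{Scalar Example}\label{sec:ex}

Let $\Box^{\nu/2}\varphi=0$ and $\Box^{\nu'/2}\varphi'=0$ with even $\nu,\nu'$.
The fields have dimensions $(d-\nu)/2$ and $(d-\nu')/2$. Set
\begin{equation}\label{ds}
\delta=\tfrac12|\nu-\nu'|,\qquad \sigma=\tfrac12(\nu+\nu').
\end{equation}
Consider only bilinear currents with no explicit dependence on $x$. Up to
improvements, such a current is fixed by the multiplier $\chi(\varphi')$ in
$\partial_aJ^a=\chi\,\Box^{\nu/2}\varphi$, which must obey
$\Box^{\nu/2}\chi=0$. The solutions are spanned by
\begin{equation}
\chi=\Box^{i}\,Y_n(\partial)\varphi',\qquad
\max(0,\nu'-\nu)\le 2i\le\nu'-2,
\end{equation}
where $Y_n$ is a harmonic polynomial of degree $n$. The charge has Lorentz type
$[n]$ and scaling weight $w=\frac12(\nu-\nu')+n+2i$. For $\nu=\nu'=2$ the currents
are $\varphi\overleftrightarrow{\partial^a}Y_n(\partial)\varphi'$.

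The rule is to put a row of length $w$ on top of the Lorentz diagram. It gives
\begin{equation}\label{ss}
\bigoplus_{t=\delta,\,\delta+2,\ldots,\,\sigma-2}\ \ \bigoplus_{n\ge0}\ [n+t,n].
\end{equation}
For $\nu=\nu'=2$ these are the diagrams of \cite{KVZ}, and for any $\nu=\nu'$
those of \cite{powers}. We now prove that the rule always gives all charges.

\section{Currents of a General Conformal Field}\label{sec:gen}

Let $M_1,\ldots,M_r$ be free conformal fields with momenta $P^{(i)}$, and let
$\cM=M_1\otimes\cdots\otimes M_r$. Forms linear in each field make up the complex
\begin{equation}\label{cx}
\Lambda\otimes\cA\otimes\cM,\qquad \dd=dx^a(\partial_a+P_a),\qquad
P=P^{(1)}+\cdots+P^{(r)},
\end{equation}
where $\Lambda$ is the exterior algebra of the $dx^a$ and $\cA=C^\infty$.
Denote its cohomology by $H^p(M_1,\ldots,M_r)$, and that for constant
coefficients, $\cA=\C$, by $H^p_0(M_1,\ldots,M_r)$. An $x$-independent $p$-form
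with components of dimension $\Delta$ has weight $\Delta-p$. For identical fields
one keeps the graded symmetric part.

Let $h(M)$ be the lowest degree in which $H_0^p(M)\neq0$. This is the depth of $M$
at the origin. By (\ref{def}), $h\ge1$. For a square system $h=d-1$, since $M$ then
has a free resolution of length one. The general result is as follows.

\medskip\noindent
{\bf (A)} {\em Let $p<d$. Every closed local $p$-form of a field $M$ is, up to an
improvement, a polynomial in the fields of degree at most $\max(2,(d-1)/h)$.
For $r\ge2$, the space $H^p(M_1,\ldots,M_r)$ is a direct sum of
finite-dimensional irreducible $\g$-modules. Each such module $[w,\lambda]$ occurs
as often as the Lorentz type $\lambda$ occurs at weight $w$ in
$H_0^p(M_1,\ldots,M_r)$. All classes arise from $x$-independent ones by conformal
transformations.}
\medskip

The proof has four steps. Standard facts on depth and flatness are taken from
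\cite{CA}.

\paragraph{Momentum conservation.}
The associated primes of $M$ contain $q$ and are invariant under rotations and
dilatations. The origin is excluded by (\ref{def}), so $(q)$ is the only one.
Hence every polynomial not divisible by $q$ acts injectively on $M$. The depth of
$M$ is $d-1$ on a dense open subset of $X$ and therefore, by homogeneity, on all
of $X^\circ$.

Let $r\ge2$ and $\xi\in\C^d$. Let $c(\xi)$ be the lowest degree in which the Koszul
differential $dx^a(P_a-\xi_a)$ has cohomology on $\Lambda\otimes\cM$. It is the
minimum of $\operatorname{depth}\cM_{\mathfrak p}$ over the primes $\mathfrak p$
whose variety $V(\mathfrak p)$ lies in
\[
Z_\xi=\{P^{(1)}+\cdots+P^{(r)}=\xi\}\subset X^r .
\]
Stratify $X^r$ according to which momenta vanish. At a point with $u$ nonzero
momenta the depth of $\cM$ is $u(d-1)+\sum'h(M_i)$, the sum running over the
vanishing momenta. Also, $\operatorname{depth}\cM_{\mathfrak p}$ is at least the
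depth at any point of $V(\mathfrak p)$ minus $\dim V(\mathfrak p)$. Hence $c(\xi)$
is at least the minimum of $e+\sum'h(M_i)$ over the strata meeting $Z_\xi$, where
$e$ is the codimension of $Z_\xi$ in the stratum.

If $u=0$, then $\xi=0$ and $e=0$. If $u=1$, then $e=d-1$ and some momentum
vanishes. If $u=2$, then $e=d-1$ for $\xi=0$. For $\xi\ne0$ the first momentum lies
on a hyperplane section of the irreducible cone, so $e\ge d$. If $u\ge3$, fix
all momenta but two. These two vary in dimension at most $d-2$, except over a
proper subvariety, where they vary in dimension $d-1$. Again $e\ge d$. Thus
\begin{equation}\label{c}
c(\xi)\ge d\quad(\xi\ne0),\qquad
c(0)\ge\begin{cases}\min\big(\sum h(M_i),\,d-1\big),&r=2,\\
\min\big(\sum h(M_i),\,d\big),&r\ge3.\end{cases}
\end{equation}

The Koszul cohomology in degree $d-1$ is $\Tor^S_1(\C_\xi,\cM)$, where $S$ acts by
the total momentum. By the local criterion of flatness, each $\cM[P_a^{-1}]$ is
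flat over $S$. If $c(0)\ge d$, then $\cM$ itself is flat.

The complex (\ref{cx}) makes sense for any module $\cA$ over $\C[\partial_a]$.
Being the Koszul complex of the diagonal, it has cohomology
\begin{equation}\label{tor}
H^p(\Lambda\otimes\cA\otimes\cM)=\Tor^S_{d-p}(\cA^-,\cM),
\end{equation}
where $P_a$ acts on $\cA^-$ as $-\partial_a$. Consequently, for $r\ge2$, $p<d$ and
{\em any} $\cA$, each class is annihilated by a power of $\partial_1$, and there
are no classes if $c(0)\ge d$.

\paragraph{Degree in the fields.}
Let $r$ be the least integer with $r\ge3$ and $rh\ge d$, and let $\omega(\phi)$ be
closed. Its $r$-th variation $\omega^{(r)}(\phi;\phi_1,\ldots,\phi_r)$ along
solutions $\phi_i$ is a closed element of (\ref{cx}) with $\cM=M^{\otimes r}$.
Here $\cA$ is the algebra of local functions of $x$ and $\phi$, on which
$\partial_a$ acts as the total derivative. By (\ref{c}), $c(0)\ge d$, so
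$\omega^{(r)}=\dd\eta$. The Taylor remainder of $\omega$ is therefore
\[
\dd\int_0^1\frac{(1-z)^{r-1}}{(r-1)!}\,\eta(z\phi;\phi,\ldots,\phi)\,dz .
\]
The Taylor polynomial has degree at most $r-1$, which proves the first assertion.

\paragraph{Finite multiplets.}
For $y\in\g$ write
\begin{equation}\label{yx}
y(x)=e^{-x\cdot P}\,y\,e^{x\cdot P}=v^a(x)P_a+y'(x),
\end{equation}
where $v$ is a conformal Killing vector and $y'(x)$ is a combination of $L,D,K$.
The operators $y(x)$ represent $\g$ and commute with $\partial_a+P_a$, so they act
on $H^p$. Since $\dd\,\iota_v+\iota_v\dd=\mathcal L_v+v^aP_a$, this action
coincides with that of $y'(x)-\mathcal L_v$. The latter operator does not raise
dimensions in $\cM$. Hence the classes of closed forms with values in the
finite-dimensional space $\cM_{\le\kappa}$ of elements of dimension at most
$\kappa$ make up a $\g$-submodule $H^p_{\le\kappa}$. On it $P_a$ acts as
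$-\partial_a$.

A single power of $P_1$ annihilates $H^p_{\le\kappa}$. Indeed, closedness is a
finite linear system with constant coefficients for finitely many functions. Let
$\cA_\kappa$ be the $\C[\partial_a]$-module with these functions as generators and
these equations as relations. The complex with coefficients in $\cA_\kappa$ has a
tautological closed form, and some $\partial_1^N$ makes it exact. Every closed
form with values in $\cM_{\le\kappa}$ is its image under a homomorphism
$\cA_\kappa\to C^\infty$, so the same $N$ works for all of them.

Now we use the following standard fact:
\begin{equation}\label{nil}
\text{\em a $\g$-module annihilated by $P_1^N$ is a sum of finite-dimensional ones.}
\end{equation}
To see this, let $I\subset U(\g)$ be the annihilator. The radical of
$\operatorname{gr}I$ is invariant under the adjoint group and contains $P_1$.
Since $\g$ is simple, it contains $\g$. So $U(\g)/I$ is finite-dimensional.
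By Weyl's theorem, $H^p$ is then completely reducible.

\paragraph{Multiplicities.}
Adjoin to (\ref{cx}) odd variables $\theta^a$ and the second differential
$\theta^a\partial_a$. By the Poincar\'e lemma, the total cohomology is $H_0$.
Taking the cohomology of $\dd$ first gives a spectral sequence
\begin{equation}
E_2^{i,p}=H^i(\mathfrak n,H^p)\ \Longrightarrow\ H_0^{i+p},
\end{equation}
where $\mathfrak n$ is the algebra of translations. It is equivariant under $L$
and $D$.

By Kostant's theorem \cite{BK}, for a finite-dimensional irreducible $\g$-module
of highest weight $\beta$, the highest weights of $H^i(\mathfrak n,\cdot)$ have
the form $\pi(\beta+\rho)-\rho$, with $\pi$ a Weyl group element of length $i$.
For $i>0$ these are not dominant for $\g$. So for dominant $[w,\lambda]$ and
$p<d$, the type $\lambda$ of weight $w$ occurs in $E_2^{i,p}$ only at $i=0$.
No differential enters these terms, and those leaving them must vanish. Thus
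$H^p_0\to(H^p)^{\mathfrak n}$ is bijective on components of this type. The
$\mathfrak n$-invariants of $[w,\lambda]$ are one copy of $\lambda$ at weight $w$,
and they generate it. This completes the proof of (A).

All fields in the next two sections have $h\ge d/2$. By (A) and (\ref{c}), their
only nonlinear conservation laws, in any form degree, are bilinear currents.

\section{Conformal Currents of Any Spin}\label{sec:spin}

The irreducible unitary free conformal fields are the singletons $M_j$
\cite{Siegel}. Here $j=0,\frac12$ for odd $d$, while for even $d$ any
$j=0,\frac12,1,\ldots$ and both chiralities occur. Let $V_j=[j,\ldots,j,\pm j]$ be
the helicity. The derivatives of order $\ell$ in $M_j$ form the single Lorentz
representation $[j+\ell,V_j]$, of dimension $j+\ell+\frac d2-1$, and $qM_j=0$.

\medskip\noindent
{\bf (B)} {\em The bilinear charges of two singletons, of any spins and
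chiralities, are}
\begin{equation}\label{list}
H^{d-1}(M_j,M_{j'})=\bigoplus_{\mu\subset V_j\otimes V_{j'}}\ \
\bigoplus_{n\ge\max(|\mu_1|,\ j+j'-1)}[n,n,\mu],
\end{equation}
{\em where $\mu$ runs over the irreducible components and $n-j-j'$ is an integer.}
\medskip

Let $E_\mu$ be the homogeneous bundle on $X^\circ$ with fibre $\mu$, the
translations of the little group acting trivially. The Borel--Weil theorem gives
\begin{equation}\label{BW}
\Gamma(X^\circ,E_\mu)=\bigoplus_{n\ge|\mu_1|}[n,\mu].
\end{equation}
Write $E_j$ for $E_{V_j}$. Then $M_j=\Gamma(X^\circ,E_j)$, because both are the
quotient of $S\otimes[j,V_j]$ that retains only the Cartan component in each
degree. Dimension minus $n$ equals $\frac d2-1$ for sections of $E_j$. This
difference is a weight of the fibre, so it equals $d-2$ for $E_j\otimes E_{j'}$
and $0$ for $\Hom(E_j,E_{j'})$.

Let us check that $h(M_j)\ge d/2$. For $j\le\frac12$ the system is square. Let
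$j\ge1$ and $d=2m$. Since $M_j=\Gamma(X^\circ,E_j)$, the depth is $1+i$, where $i$
is the first positive degree with $H^i(X^\circ,E_j)\ne0$. By Bott's theorem
\cite{BK}, the degrees that occur are the numbers of positive roots pairing
negatively with the regular weights among
\[
(n,V_j)+\rho=(n+m-1,\ j+m-2,\ldots,j+1,\ \pm j),\qquad n-j\in\mathbb Z .
\]
The last $m-1$ entries are consecutive in absolute value, so only the degrees $0$,
$m-1$ and $2m-2$ occur. Hence $h\ge m$.

We first bound $H_0^{d-1}$ from above, regarding it as an $S$-module through
$P^{(1)}$. The lower $H_0^p$ vanish. Its elements annihilated by all $P_a^{(1)}$
therefore form the Koszul cohomology of $(P^{(1)},P^{(2)})$ on $M_j\otimes M_{j'}$
in degree $d-1$. This is zero, because $h(M_j)+h(M_{j'})\ge d$. So $H_0^{d-1}$
embeds in the sections of its restriction to $X^\circ$.

On $X^\circ$ both fields are locally free over $S/(q)$, i.e., locally they are sums
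of scalars. By the scalar case of Section \ref{sec:ex}, the map
\begin{equation}\label{J}
\tau\ \mapsto\ J_a=\big(P^{(1)}_a-P^{(2)}_a\big)\,\tau,\qquad
\tau\in M_j\otimes M_{j'},
\end{equation}
identifies this restriction with $E_j\otimes E_{j'}$. By (\ref{BW}), each component
$\mu$ contributes each $[n,\mu]$ at most once. The current has dimension $n+d-1$,
so its charge has weight $n$. No bilinear has dimension below $j+j'+d-2$, which
forces $n\ge j+j'-1$.

All these currents exist. The subspace of $[j,V_j]\otimes[j',V_{j'}]$ on which the
first Lorentz weight takes its maximal value $j+j'$ is $V_j\otimes V_{j'}$. Let
$\tau_\mu$ be the highest vector of a component $\mu$ of this subspace. It
generates a primary of Lorentz type $[j+j',\mu]$ without derivatives.

For $n\ge j+j'$, take (\ref{J}) with
\begin{equation}\label{tau}
\tau=\big(P^{(1)}_+\big)^{n-j-j'}\tau_\mu ,
\end{equation}
where $P_+$ is the highest, null, component of the momentum. At a point where only
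$P_+$ is nonzero, $V_j\otimes V_{j'}$ maps isomorphically onto the fibre. So these
currents are nontrivial and independent.

For $n=j+j'-1\ge|\mu_1|$, the primary itself is the current. The $[s-1,\mu]$
component of the divergence of a primary of type $[s,\mu]$ and dimension $\Delta$
has norm proportional to $\Delta-s-d+2$; this is the usual unitarity bound
\cite{Dolan}. Here the norm is zero, so that component vanishes in the unitary
module $M_j\otimes M_{j'}$. A current without derivatives is not an improvement in
the $x$-independent complex. The upper bound is thus attained, and (B) follows
from (A).

For two identical fields, let $\epsilon_\mu=\pm1$ according as $\mu$ lies in the
symmetric or the antisymmetric square of $V_j$. Since $P^{(2)}=-P^{(1)}$ in $H_0$,
the exchange of the fields multiplies the above currents by
$\epsilon_\mu(-1)^{n-2j+1}$. With the usual statistics, the surviving terms are
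those with $\epsilon_\mu=(-1)^{n+1}$. For example, the full list for one chiral
two-form in $d=6$ is
\begin{equation}
\bigoplus_{n=1,3,\ldots}[n,n]\ \oplus\bigoplus_{n=2,4,\ldots}[n,n,1,1]\ \oplus
\bigoplus_{n=3,5,\ldots}[n,n,2,2].
\end{equation}
For the Maxwell field in $d=4$ one gets $[n,n]$ with $n\ge1$ and $[n,n,\pm2]$ with
odd $n\ge3$. These are the stress, zilch and chiral currents of \cite{AP}.

The conjecture of \cite{KVZ} now follows. By unitarity, the irreducible module
$\mathcal T$ generated by a symmetric primary current or supercurrent is a direct
summand of $M_j\otimes M_{j'}$. Hence the rule of (A) also holds for
$H^{d-1}(\mathcal T)$, which describes the conserved currents linear in $T$ and its
derivatives with arbitrary coefficient functions. By (\ref{tor}),
$H_0^{d-1}(\mathcal T)=\Tor_1^S(\C,\mathcal T)$ is the space of minimal relations
of $\mathcal T$. The only such relation is the conservation condition \cite{Dolan}.
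So $H^{d-1}(\mathcal T)$ is irreducible. The currents (\ref{KVZ}) span a nonzero
submodule, and therefore exhaust it.

\section{Scalars and Spinors of Any Order}\label{sec:ord}

Let $\Sigma$ and $\Sigma_\perp$ be the Dirac spinors of $o(d)$ and $o(d-2)$, and let
$\hat P=\gamma^aP_a$. For even $\nu$ take the scalar of Section \ref{sec:ex}. For
odd $\nu$ take the spinor of dimension $(d-\nu)/2$ with $\hat\partial^\nu\psi=0$.
These fields are conformal \cite{STV}, and non-unitary for $\nu>2$. We keep the
notation (\ref{ds}).

\medskip\noindent
{\bf (C)} {\em The bilinear charges of two scalars are (\ref{ss}). Those of a
scalar and a spinor are}
\begin{equation}\label{sf}
\bigoplus_{t=\delta-1/2}^{\sigma-3/2}\ \bigoplus_{\mu\subset\Sigma_\perp}\
\bigoplus_{n=\frac12,\frac32,\ldots}[n+t,n,\mu].
\end{equation}
{\em Those of two spinors are}
\begin{equation}\label{ff}
\Bigg(\bigoplus_{t=\max(\delta-1,0)}^{\sigma-2}\oplus\
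\bigoplus_{t=\delta}^{\sigma-1}\Bigg)
\bigoplus_{\mu\subset\Sigma_\perp\otimes\Sigma_\perp}\ \bigoplus_{n\ge1}\,[n+t,n,\mu]
\ \ \oplus\ \ c_d\bigoplus_{t=\delta}^{\sigma-1}[t],
\end{equation}
{\em where $c_d=1$ for odd $d$ and $c_d=2$ for even $d$.}
\medskip

By (\ref{tor}), $H_0^{d-1}(M,M')=\Tor_1^S(M^-,M')$. The field equation gives a
two-term free resolution of $M$. So this space consists of the multipliers $\chi$,
linear in $M'$, that solve the adjoint equation, as used in Section \ref{sec:ex}.
A multiplier with $\ell$ derivatives gives a charge of weight
\begin{equation}\label{w}
w=\tfrac12(\nu-\nu')+\ell .
\end{equation}
Together with (A), this proves (\ref{ss}).

Let $M$ be a scalar and $M'$ a spinor. Spinor-valued polynomials decompose as
$\bigoplus\hat P^{\,i}\mathcal Y_n$, where $\mathcal Y_n=[n,\Sigma_\perp]$ consists
of the $\gamma$-traceless polynomials of degree $n-\frac12$. In $M'$ one keeps
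$i<\nu'$. The kernel of $q^{\nu/2}=\hat P^\nu$ is given by
$i\ge\max(0,\nu'-\nu)$. Then $t=w-n=\frac12(\nu-\nu'-1)+i$, which yields
(\ref{sf}).

For two spinors, let $\sL$ and $\sR$ be left and right multiplication by $\hat P$ on
$\End\Sigma\otimes S$. The multipliers form the kernel of $\sR^\nu$ on the cokernel
of $\sL^{\nu'}$. Identify the Clifford algebra with exterior forms. Then
$\sL=\varepsilon+\iota$ and $\sR=\pm(\varepsilon-\iota)$, where $\varepsilon$ and
$\iota$ are the exterior and interior products with $P$, and the sign is the parity
of the form.

We use the Fischer decomposition \cite{Fischer}. Let $Y^m_\ell$ be the space of
closed and coclosed $m$-forms on momentum space with homogeneous polynomial
coefficients of degree $\ell$. All polynomial forms are the direct sum of the
images of the $Y^m_\ell$ under the alternating words
$1,\varepsilon,\iota,\varepsilon\iota,\iota\varepsilon,\ldots$\,.
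For $1\le m\le d-1$ each word is injective on $Y_\ell^m$, which has the Lorentz
type $[\ell+1,\Lambda^{m-1}\C^{d-2}]$. For $m=0,d$ only $\ell=0$ occurs.

In terms of $\sL$ and $\sR$, the summands are therefore
\begin{equation}\label{LR}
\frac{\C[\sL,\sR]}{(\sL^2-\sR^2)}\otimes Y^m_\ell\quad(1\le m\le d-1),\qquad\quad
\C[\sL]\ \text{ with }\ \sR=\pm\sL\quad(m=0,d).
\end{equation}
For even $d$, $\End\Sigma$ is the Clifford algebra and all summands occur. For odd
$d$ the central volume element identifies $m$ with $d-m$, and one keeps $m<d/2$.
In both cases the representations $\Lambda^{m-1}\C^{d-2}$ add up to
$\Sigma_\perp\otimes\Sigma_\perp$, and there are $c_d$ summands of the second kind.

In a summand of the first kind, the cokernel of $\sL^{\nu'}$ has the basis
$\sL^i,\ \sL^i\sR$ with $0\le i<\nu'$. The operator $\sR^\nu=\sL^{\nu-1}\sR$ sends
these elements to $\sL^{i+\nu-1}\sR$ and $\sL^{i+\nu+1}$. Its kernel is spanned by
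\[
\sL^i\quad(i\ge\nu'-\nu+1),\qquad\qquad \sL^i\sR\quad(i\ge\nu'-\nu-1).
\]
Here $n=\ell+1$, so by (\ref{w}) a monomial of degree $f$ gives
$t=\frac12(\nu-\nu')+f-1$. For $\nu\ge\nu'$ the two families give the two ranges in
(\ref{ff}). For $\nu<\nu'$ they give $\delta,\ldots,\sigma-2$ and
$\delta-1,\ldots,\sigma-1$, which are the same values with the same
multiplicities.

In a summand of the second kind, the kernel is spanned by the Lorentz scalars
$\sL^i$ with $\max(0,\nu'-\nu)\le i<\nu'$. Their weights are
$\delta,\ldots,\sigma-1$. This proves (C).

\section{Higher Spin Symmetries}\label{sec:sym}

Without an action, symmetries need not correspond to currents, so they require a
separate argument. A generalized symmetry expresses a solution of $M$ locally
through a solution of $M'$. In other words, it is an $S$-linear map from $M$ to the
local functions of $M'$, on which $S$ acts by total derivatives. Those linear in
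the field are the symmetry operators,
\[
\Sym(M,M')=\Hom_S(M,\,C^\infty\otimes M').
\]
The algebra $\g$ acts on them by commutators with the operators (\ref{yx}).

\medskip\noindent
{\bf (D)} {\em Every generalized symmetry is the sum of a symmetry operator and a
fixed solution. The space $\Sym(M,M')$ is a direct sum of finite-dimensional
irreducible $\g$-modules, in which $[w,\lambda]$ occurs as often as $\lambda$ occurs
at weight $w$ in $\Hom_S(M,M')$. If $M$ is irreducible, then}
\begin{equation}\label{U}
\Sym(M,M)=U(\g)/\operatorname{Ann}M .
\end{equation}

By (\ref{c}), $M'\otimes M'$ has no nonzero element annihilated by all $P_a$, and
its localizations at the $P_a$ are flat. So $q(P)$ acts on it injectively. The
second variation of a symmetry takes values in $\cA\otimes M'\otimes M'$, with $\cA$
the local functions, and is annihilated by $q(\partial+P)^k$. The part of this
operator that raises the dimension in $M'\otimes M'$ the most is $q(P)^k$. Hence the
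second variation vanishes, which is the first assertion.

Consider the symmetry operators $A$ that raise dimensions by at most $\kappa$. They
form a $\g$-submodule, since $[y(x),A]=[y'(x),A]-v^a\partial_aA$. Their values on
the generators of $M$ involve finitely many functions, subject to a finite system
$\Theta(\partial)f=0$ with constant coefficients. A solution $e^{\xi\cdot x}A_0$
satisfies $q(P+\xi)^kA_0=0$. For $\xi\ne0$ this polynomial is not divisible by $q$,
so $A_0=0$.

Thus the maximal minors of $\Theta(\xi)$ have no common zero except $\xi=0$. Each
minor annihilates all solutions, so by the Nullstellensatz some $\partial_1^N$ does
too. Now (\ref{nil}) applies. The $\mathfrak n$-invariants are the $x$-independent
operators, i.e., $\Hom_S(M,M')$. This proves the second assertion.

Given this, (\ref{U}) is an instance of Kostant's problem \cite{Joseph}. We solve it
by inverting a highest root vector, a familiar device in the theory of the minimal
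nilpotent orbit \cite{Premet}. Let $B\subset\Sym(M,M)$ be the image of $U(\g)$.
Write $q=2P_+P_-+P_iP_i$ and set
\[
z_i=P_i/P_+,\qquad R=\C[P_+^{\pm1},z_i],\qquad M_+=M[P_+^{-1}].
\]
The module $M_+$ is finitely generated over $R$, because $q^k=0$ makes $P_-$ integral
over $R$. Suitably normalized, the generators $L_{+i}$ obey
$[L_{+i},z_l]=\delta_{il}$. They are locally nilpotent and commute with each other,
with $P_+$ and with $D$. Since $M$ is irreducible, its dimensions lie in one class
$\Delta+\mathbb Z$. Therefore
\[
M_+=R\otimes W,\qquad L_{+i}=\frac{\partial}{\partial z_i},\qquad
D=\Delta+P_+\frac{\partial}{\partial P_+},
\]
where $W$ is the finite-dimensional space of vectors of dimension $\Delta$
annihilated by all $L_{+i}$.

Let $B_+$ be the algebra generated on $M_+$ by $\g$ and $P_+^{-1}$, and let
$\mathcal D$ be the algebra of differential operators on $R$. Commutation with the
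$P_a$ is nilpotent on $\g$, so $\g$ acts by differential operators. Hence
\[
\mathcal D\otimes1\ \subset\ B_+\ \subset\ \mathcal D\otimes\End W .
\]
As $\mathcal D$ is simple with centre $\C$, it follows that $B_+=\mathcal D\otimes C$
for a subalgebra $C\subset\End W$. Any nonzero $B_+$-submodule of $M_+$ meets $M$ and
so equals $M_+$. Thus $C$ acts irreducibly, and $C=\End W$ by Burnside's theorem.

Consequently, every element of $\End_S(M)$ falls into $B$ after multiplication by a
power of $P_+$. By Lorentz invariance the same holds for every null component of
$P$. The finitely generated $S$-module $\End_S(M)/B^{\mathfrak n}$ is therefore
finite-dimensional. By the second assertion, so is $\Sym(M,M)/B$.

This quotient is a $U(\g)$-bimodule on which the centre acts from both sides by the
central character of $M$. Finite-dimensional irreducible modules are determined by
their central characters, so it is a sum of copies of some $F\otimes F^*$. If it were
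nonzero, it would contain a $\g$-invariant vector. By complete reducibility,
$\Sym(M,M)$ would then contain a $\g$-invariant operator outside $B$. But such an
operator is a constant by Schur's lemma. This proves (D).

For singletons, $\Hom_S(M_j,M_{j'})=\Gamma(X^\circ,\Hom(E_j,E_{j'}))$, and (\ref{BW})
gives
\begin{equation}\label{sym}
\Sym(M_j,M_{j'})=\bigoplus_{\mu\subset V_j^*\otimes V_{j'}}\ \
\bigoplus_{n\ge|\mu_1|}[n,n,\mu].
\end{equation}
For integer $j$, formula (\ref{U}) is the statement proposed in \cite{BG} for
irreducible singletons. For the fields of Section \ref{sec:ord}, $\Hom_S(M,M')$ is
the same kernel as the space of multipliers, with the same weights (\ref{w}). So
(\ref{ss}), (\ref{sf}) and (\ref{ff}) also list all their symmetry operators,
including those of every odd power of the Dirac operator.

\section{AdS/CFT Correspondence}

A diagram $[n+t,n,\mu]$ of $o(d,2)$ describes the global symmetry parameters of a
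gauge field in $AdS_{d+1}$ with spin $[n+t+1,\mu]$ and depth $t+1$, depth one being
the massless case \cite{Skv}. By (A) and (D), the higher spin parameters of every
free conformal field assemble into such diagrams. The matching found in \cite{KVZ}
for the currents (\ref{KVZ}) is thus a general fact. For unitary fields $t=0$, in
accord with the massless spectra of \cite{FF,Dolan}.

The complete lists also show where the expected correspondences fail. First, compare
the symmetries (\ref{sym}) of $M_j$ with the charges (\ref{list}) built from $M_j$ and
its conjugate, whose helicity is $V_j^*$. They agree except for the finitely many
diagrams with $n\le2j-2$, which occur only as symmetries. For the Maxwell field the
missing parameter is the duality rotation. For $j\ge\frac32$ the conformal algebra
itself is missing. This gives the exact extent, for singletons in any dimension, of
the Weinberg--Witten obstruction to gauge invariant currents \cite{WW}.

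Second, let $d$ be odd and take two spinors of the same order $\nu\ge3$. The character
formula of \cite{BBB} contains each symmetric and hook field twice at the depths
$1,\ldots,\nu-1$ and once at depth $\nu$. For $n\ge1$ this agrees with (\ref{ff}). For
$n=0$ it would suggest two copies of each one-row diagram $[t]$ with $0\le t\le\nu-2$,
whereas only one exists. There is no contradiction since, as stressed in \cite{BBB},
characters do not distinguish direct sums from indecomposable modules. A mismatch
between character counts for these algebras was observed in \cite{BBJ}. Formula
(\ref{ff}) determines their actual content.

In conclusion, the higher spin charges and symmetries of any free conformal field are
found by solving a problem with constant coefficients and adding one row, of length
equal to the scaling weight, to each Lorentz diagram. For an irreducible field, the
resulting higher spin algebra is always a quotient of the enveloping algebra of
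$o(d,2)$.

\end{document}
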